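\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\PD}{\partial}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The common midpoint normal operator without a mute]{The Common Midpoint Normal Operator in Synthetic Aperture Radar Imaging Without a Mute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we determine the microlocal structure of the normal operator $F^*F$ of common midpoint Synthetic Aperture Radar when the echo from the midpoint is kept in the data. With this echo muted, Ambartsoumian, Felea, Krishnan, Nolan and Quinto decomposed $F^*F$ into four paired Lagrangian distributions. We show that their decomposition holds if and only if the amplitude vanishes to infinite order at the midpoint. For an arbitrary amplitude, $F^*F$ is instead a sum of four distributions, each associated to three Lagrangians. The additional Lagrangian is the cotangent fiber over the midpoint. For the radar amplitude it carries an artifact of order $7$, whereas the true image has order $3$.
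\end{abstract}

\maketitle

\section{Introduction}

In this article, we study the normal operator of a bistatic Synthetic Aperture Radar (SAR) system at the point of the ground where the wave is reflected specularly. A transmitter illuminates a flat scene, a receiver records the echoes, and an image is formed by applying the adjoint of the linearized scattering operator $F$ to the data; see \cite{CB}. The operator $F^*F$ tells us which singularities of the scene are reproduced and which artifacts are added. We are mainly concerned with the common midpoint geometry \cite{NCDG}, in which the two antennas recede symmetrically from a fixed point.

For straight flight paths, $F^*F$ has been described by the paired Lagrangian classes $I^{p,l}$ of \cite{MU,GuU,GrU}. This was done in \cite{NC,Fe} for monostatic SAR and in \cite{KQ} for a common offset. For the common midpoint geometry and $F$ of order $m$, Ambartsoumian, Felea, Krishnan, Nolan and Quinto \cite{AFKNQ1} proved that
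\begin{equation}\label{four}
F^*F\in I^{2m,0}(\Delta,C_1)+I^{2m,0}(\Delta,C_2)+I^{2m,0}(C_1,C_3)+I^{2m,0}(C_2,C_3),
\end{equation}
where $\Delta$ is the diagonal and the $C_i$ are graphs of reflections. In \cite{AFKNQ2} they treated antennas with different speeds. Related elliptical Radon transforms are studied in \cite{KLQ,FKNQ}.

Both \cite{AFKNQ1} and \cite{AFKNQ2} first mute the echo from the ground point midway between the antennas. The gradient of the travel time vanishes there, so the canonical relation meets the zero section and $F$ is not a Fourier integral operator (FIO). In the common midpoint geometry this point does not move, and the mute erases a whole neighborhood of it from the image. As far as we know, the unmuted normal operator has not been described.

We remove the mute. We show that \eqref{four} then fails, unless the amplitude vanishes to infinite order at the midpoint, and we find the decomposition that holds for every amplitude: each of the four pairs must be completed to a triple by the cotangent fiber $C_*$ over the midpoint. Pairs chosen from these five Lagrangians do not suffice, whatever their orders. For $m>-\frac12$ the artifact on $C_*$ is stronger than the true image, and we find its order and the exact Sobolev mapping properties of $F^*F$. We also describe the part of the normal operator that the corresponding mute removes in \cite{AFKNQ2}.

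Our main tool is a formula for the Fourier transform of the localized kernel. It is an ordinary symbol of the six quantities $\xi$, $\eta$, $\xi_1^2-\eta_1^2$, $\xi_2^2-\eta_2^2$. Several other ingredients are known. Quadratic substitutions that straighten ellipses appear, for instance, in \cite{MH}. We linearize the phase by Kuranishi's trick and take finite parts in the manner of Hadamard. Checking iterated regularity on explicit generators follows \cite{Fe,AFKNQ1}, and defining a class by iterated regularity for more than two Lagrangians is in the spirit of \cite{MR}.

\section{Statement of the main results}

\subsection{The linearized scattering model}
Let $h>0$, $X=\Rb^2$ and $Y=(0,\infty)^2$. The antennas are at $\gamma_T(s)=(s,0,h)$ and $\gamma_R(s)=(-s,0,h)$. Identifying $x\in X$ with $(x,0)$, we put $R(s,x)=|x-\gamma_T(s)|+|x-\gamma_R(s)|$ and
\begin{equation}\label{F}
FV(s,t)=\int e^{-\I\omega(t-R(s,x))}a(s,t,x,\omega)V(x)\,\D x\,\D\omega .
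\end{equation}
Here $m\in\Rb$, and $a\in S^{m+1/2}(Y\times X\times\Rb)$ vanishes for $(s,t)$ outside a compact subset of $Y$. This is the model of \cite{AFKNQ1}, except that we do not require $a$ to vanish near $t=R(s,0)$. The \emph{radar amplitude} is
\[
a=\frac{f(s,t)\,\omega^2}{16\pi^2|x-\gamma_T(s)|\,|x-\gamma_R(s)|},\qquad f\in C_0^\infty(Y),\qquad m=\tfrac32 .
\]

By the usual reduction of amplitudes \cite[Section 18.2]{Ho}, $F$ is unchanged if $a$ is replaced by the symbol
\begin{equation}\label{A}
\begin{aligned}
A(s,x,\omega)&=\frac1{2\pi}\iint e^{-\I t\omega'}a(s,R+t,x,\omega+\omega')\,\D t\,\D\omega'\\
&\sim\sum_{n\ge0}\frac1{n!}D_t^n\PD_\omega^na\big|_{t=R(s,x)},
\end{aligned}
\end{equation}
which has order $m+\frac12$ and does not depend on $t$. We say that $A$ is \emph{flat at the midpoint} if $\PD_x^\gamma A(s,0,\omega)=O(|\omega|^{-N})$ uniformly in $s$, for all $\gamma$ and $N$. By interpolation, the derivatives in $(s,\omega)$ then decay rapidly too. The muted amplitudes of \cite{AFKNQ1} are flat.

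\subsection{The normal operator without a mute}
By stationary phase, a smooth scene with $V(0)\neq0$ produces in general an echo of size $|\omega|^{m-1/2}$ at frequency $\omega$. For $m\ge0$ this is not in $L^2$, so we must say what $F^*F$ means.

Fix an even $\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The band-limited operator $F^*\chi(2^{-J}D_t)F$ has the smooth kernel
\begin{equation}\label{KJ}
K^J(x,y)=2\pi\iint e^{\I\omega(R(s,y)-R(s,x))}\chi(2^{-J}\omega)\overline{A(s,x,\omega)}A(s,y,\omega)\,\D s\,\D\omega .
\end{equation}
For distributions on $X\times X$ and $\zeta=(\xi,\eta)$ we write
\[
\wh u(\zeta)=\iint e^{-\I(x\cdot\xi-y\cdot\eta)}u(x,y)\,\D x\,\D y,\qquad
q(\zeta)=\tfrac14\big(\xi_1^2-\eta_1^2,\ \xi_2^2-\eta_2^2\big).
\]
Let $\Ec_m$ consist of the distributions with Fourier transform $Q(\zeta,q(\zeta))$, where $Q$ is a polynomial on $\Rb^6$ of degree at most $2m$. This is a finite dimensional space of distributions supported at the origin, and $\Ec_m=\{0\}$ for $m<0$.

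\begin{definition}
A \emph{kernel of $F^*F$} is a distributional limit $K=\lim_{J\to\infty}(K^J-E_J)$ with $E_J\in\Ec_m$. Its restriction to $(X\times X)\setminus0$, which does not depend on the $E_J$, is denoted by $K^\circ$.
\end{definition}

Let $\Delta,C_1,C_2,C_3$ be the graphs of the maps induced on $T^*X\setminus0$ by the identity and by $x\mapsto(x_1,-x_2)$, $(-x_1,x_2)$, $-x$, respectively. We call them \emph{the four graphs}. The fifth Lagrangian is
\[
C_*=\{(0,\xi;0,\eta):(\xi,\eta)\neq0\}.
\]
Throughout, $d=2m$ if $2m\notin\{0,1,2,\dots\}$. Otherwise a logarithm can occur, and $d$ is any number in $(2m,2m+\frac12)$. For the radar amplitude one can take $d=2m=3$ (Remark \ref{nolog}). The classes $I^{p,l}$ and the iterated regularity classes $J^\sigma$ are defined in Section \ref{prelim}.

We first describe $F^*F$ for an arbitrary amplitude.

\begin{theorem}\label{structure}
$F^*F$ has a kernel. It is unique modulo $\Ec_m$ and can be chosen Hermitian. Every kernel $K$ has the following properties.
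\begin{enumerate}[(a)]
\item If $\psi\in C_0^\infty(X\times X)$ equals $1$ near the origin, there is a symbol $k\in S^d(\Rb^6)$ with
\begin{equation}\label{formula}
\wh{\psi K}(\zeta)=k(\zeta,q(\zeta)).
\end{equation}
\item For every $\sigma<-1-\max(2m,4m+1)$,
\begin{align*}
K\in{}&J^\sigma(\Delta,C_1,C_*)+J^\sigma(\Delta,C_2,C_*)\\
&+J^\sigma(C_1,C_3,C_*)+J^\sigma(C_2,C_3,C_*).
\end{align*}
\item Away from the origin, $K$ has the decomposition \eqref{four}. Microlocally near a point of $C_*$, we have $K\in I^{2d+1}(C_*)$ if the point lies on none of the four graphs, and $K\in I^{d,d+1}(C_*,C)$ if it lies on exactly one of them, $C$.
\end{enumerate}
\end{theorem}

Part (c) covers everything except eight rays of $C_*$, on which $\xi=\pm\eta$ is parallel to a coordinate axis. Three Lagrangians meet along each of these rays. The next theorem shows that the triples are needed, and it identifies the exact hypothesis for \eqref{four}.

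\begin{theorem}\label{dichotomy}
The following are equivalent.
\begin{enumerate}[(a)]
\item $A$ is flat at the midpoint.
\item The kernels $K^J$ converge, and their limit has the decomposition \eqref{four}.
\item $K^\circ$ extends to a distribution $K$ with $WF(K)'\subset\Delta\cup C_1\cup C_2\cup C_3$.
\item $K^\circ$ extends to a finite sum of distributions in classes $I^{p,l}(\Lambda_0,\Lambda_1)$, with arbitrary orders and with $\Lambda_0,\Lambda_1\in\{\Delta,C_1,C_2,C_3,C_*\}$.
\end{enumerate}
\end{theorem}

We next measure the new artifact in the range $4m+1>2m$, where it dominates. We call $A$ \emph{elliptic at the midpoint} if there are smooth functions $A_\pm(s)$, not both identically zero, such that $A(s,0,\omega)-A_\pm(s)|\omega|^{m+1/2}$ is a symbol of order $m-\frac12$ for $\pm\omega\ge1$. The radar amplitude has this property unless $f(s,R(s,0))\equiv0$.

\begin{theorem}\label{strength}
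Let $m>-\frac12$, let $A$ be elliptic at the midpoint, and let $K$ be a Hermitian kernel of $F^*F$.
\begin{enumerate}[(a)]
\item At no point of $C_*$ off the four graphs is $K$ microlocally in $I^r(C_*)$ with $r<4m+1$. In particular $C_*\subset WF(K)'$. Moreover $K\notin H^{-4m-2}_{\rm loc}$, so the range of $\sigma$ in Theorem \ref{structure} is optimal.
\item The operator with kernel $K$ is continuous from $H^r_{\rm comp}(X)$ to $H^{-r'}_{\rm loc}(X)$ if and only if
\[
r>4m+1,\qquad r'>4m+1,\qquad r+r'\ge4m+2 .
\]
\end{enumerate}
\end{theorem}

\subsection{Antennas with different speeds}\label{speeds}
In this subsection and in Section \ref{speedsproof} only, let $\gamma_T(s)=(\alpha s,0,h)$ and $\gamma_R(s)=(s,0,h)$ with $\alpha\ne-1$. The specular point $x^*(s)=(\frac{1+\alpha}2s,0)$ now moves. Write $1=g^2+g_0^2$ on $Y$ with $g,g_0$ smooth and real, where $g$ vanishes near the curve $t=R(s,x^*(s))$ and $g_0$ is supported near it. Then $F^*F$ splits into the muted operator $(gF)^*(gF)$, which is the subject of \cite{AFKNQ2}, and the specular part $(g_0F)^*(g_0F)$. Put
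\[
C_\sharp=\{(x_1,0,\xi_1,\xi_2;\ x_1,0,\xi_1,\eta_2):(\xi_1,\xi_2,\eta_2)\ne0\}.
\]

\begin{theorem}\label{speedthm}
Let $g_0$ be supported sufficiently close to this curve. After subtraction of distributions supported on $\{x=y,\ x_2=0\}$ when $m\ge0$, the kernels \eqref{KJ} of $g_0F$ converge to a distribution
\[
K\in J^\sigma(\Delta,C_1,C_\sharp)\qquad\text{for all }\sigma<-1-\max(2m,4m+\tfrac12).
\]
Microlocally off $\Delta\cup C_1$, we have $K\in I^{2d+1/2}(C_\sharp)$.
\end{theorem}

We do not claim analogues of Theorems \ref{dichotomy} and \ref{strength} for $\alpha\ne-1$.

\section{Preliminaries}\label{prelim}

\subsection{Coordinates}
We identify canonical relations with Lagrangians by changing the sign of $\eta$. We use the coordinates $z=(v,w)$ and $\zeta=(\nu,\mu)$ given by
\[
v=x-y,\quad w=x+y,\quad\nu=\tfrac12(\xi+\eta),\quad\mu=\tfrac12(\xi-\eta).
\]
Then $x\cdot\xi-y\cdot\eta=v\cdot\nu+w\cdot\mu$, $x_j^2-y_j^2=v_jw_j$ and $q_j(\zeta)=\nu_j\mu_j$. The five Lagrangians become coordinate subspaces: $C_*=\{v=w=0\}$, and
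\begin{equation}\label{table}
\begin{aligned}
\Delta&=\{v_1=\mu_1=v_2=\mu_2=0\},&C_1&=\{v_1=\mu_1=w_2=\nu_2=0\},\\
C_2&=\{w_1=\nu_1=v_2=\mu_2=0\},&C_3&=\{w_1=\nu_1=w_2=\nu_2=0\}.
\end{aligned}
\end{equation}
Any two of them are disjoint or meet cleanly in codimension two. The words ``by symmetry'' will refer to the exchanges $(v_j,\nu_j)\leftrightarrow(w_j,\mu_j)$ and the exchange of the indices $1,2$. These fix $C_*$ and permute the four graphs.

We write $Z=(\zeta,q)\in\Rb^6$, $\jb Z=(1+|Z|^2)^{1/2}$ and $M(\zeta)=\jb{(\zeta,q(\zeta))}$. Thus $k\in S^d(\Rb^6)$ means $|\PD^\gamma k|\le C_\gamma\jb Z^{d-|\gamma|}$.

\subsection{$I^{p,l}$ classes and iterated regularity}
We use the conormal model for the classes of \cite{GuU}; see \cite[Section 5]{dHUV}. Split the variables of $\Rb^4$ as $(z',z'',z''')$ with $z'\in\Rb^n$, $n\in\{1,2\}$, and $z''\in\Rb^2$. Let $\wt\Lambda_0=N^*\{z'=z''=0\}$ and $\wt\Lambda_1=N^*\{z'=0\}$.

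\begin{definition}\label{Ipl}
The class $I^{p,l}(\wt\Lambda_0,\wt\Lambda_1)$ consists, modulo smooth functions, of the distributions $\int e^{\I(z'\cdot\zeta'+z''\cdot\zeta'')}b(z;\zeta',\zeta'')\,\D\zeta'\D\zeta''$ such that, locally uniformly in $z$,
\[
|\PD_z^\gamma\PD_{\zeta'}^{\gamma'}\PD_{\zeta''}^{\gamma''}b|\le C\jb{(\zeta',\zeta'')}^{p+1-n/2-|\gamma'|}\jb{\zeta''}^{l-1-|\gamma''|}.
\]
For any other pair meeting cleanly in codimension two, $I^{p,l}(\Lambda_0,\Lambda_1)$ is obtained microlocally from the model by elliptic FIOs of order zero. Its elements are Lagrangian of order $p+l$ on $\Lambda_0\setminus\Lambda_1$ and of order $p$ on $\Lambda_1\setminus\Lambda_0$. For a disjoint pair we put $I^{p,l}=I^{p+l}(\Lambda_0)+I^p(\Lambda_1)$.
\end{definition}

\begin{definition}
We write $u\in J^\sigma(\Lambda_1,\dots,\Lambda_n)$ if $P_1\cdots P_Nu\in H^\sigma_{\rm loc}$ for all $N\ge0$ and all properly supported classical first order pseudodifferential operators $P_i$ whose principal symbols vanish on $\Lambda_1\cup\dots\cup\Lambda_n$.
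\end{definition}

Such a $u$ has its wavefront set in the union of the $\Lambda_i$. For two Lagrangians, iterated regularity characterizes paired Lagrangian distributions. We need only the elementary half of this fact.

\begin{proposition}[{\cite[Proposition 1.35]{GrU}}]\label{iterated}
Each element of $I^{p,l}(\Lambda_0,\Lambda_1)$ lies in $J^\sigma(\Lambda_0,\Lambda_1)$ for some $\sigma$.
\end{proposition}

\section{Analysis of the operator $F$}

In this section we record the geometry of the phase, and we give a criterion for flatness in terms of the size of $FV$. Fix a compact interval $I\subset(0,\infty)$ whose interior contains the $s$-support of $A$, and put $L=\sqrt{s^2+h^2}$.

\begin{lemma}\label{geometry}
We have $R(s,x)=\rho(s,x_1^2,x_2^2)$, where $\rho(s,u)$ is smooth in a neighborhood of $(0,\infty)\times[0,\infty)^2$. On the latter set:
\begin{enumerate}[(a)]
\item $\rho_{u_1}>0$, $\rho_{u_2}>0$ and $\PD_s(\rho_{u_1}/\rho_{u_2})<0$;
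\item for each $s$, the map $u\mapsto(\rho,\rho_s)$ is injective;
\item $\nabla_u\rho(s,0)=(h^2/L^3,\,1/L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $S=u_1+u_2+L^2$ we have $\rho^2=2S+2\sqrt{S^2-4s^2u_1}$. The radicand equals $(S-2s^2)^2+4s^2(u_2+h^2)>0$. This gives smoothness, (c), the inequality $\rho>2s$, and the equation of the ellipse,
\begin{equation}\label{ellipse}
\frac{4u_1}{\rho^2}+\frac{4(u_2+h^2)}{\rho^2-4s^2}=1 .
\end{equation}
Hence $\nabla_u\rho$ is a positive multiple of $(\rho^{-2},(\rho^2-4s^2)^{-1})$, so $\rho_{u_1}/\rho_{u_2}=1-4/r^2$ with $r=\rho/s$. Equation \eqref{ellipse} reads $4u_1/r^2+4(u_2+h^2)/(r^2-4)=s^2$. Therefore $\PD_sr<0$, which proves (a).

Put $\beta=4u_1/\rho^2\in[0,1)$. Differentiating \eqref{ellipse} in $s$ gives
\[
\rho_s=\frac{4s\rho(1-\beta)}{\rho^2-4s^2\beta},
\]
which is strictly decreasing in $\beta$ because $\rho>2s$. So $(\rho,\rho_s)$ determines $u_1$, and then \eqref{ellipse} determines $u_2$.
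\end{proof}

By (a), a covector $\xi$ at a point $x$ off the axes is seen by $F$ only if $\xi_1\xi_2$ has the sign of $x_1x_2$. Near the midpoint, a very short translation therefore makes a visible wave packet invisible. We now make this quantitative.

Fix $0\le\phi\in C_0^\infty(1,2)$ with $\phi\not\equiv0$. For $s_0\in I$, small $\delta>0$ and $\omega_0=\pm\delta^{-10}$, let
\begin{equation}\label{packet}
V(x)=\phi(x_1/\delta)\,\phi(x_2/\delta^2)\,\overline{A(s_0,x,\omega_0)}\,e^{-\I\omega_0R(s_0,x)} .
\end{equation}
For $-4\delta^2\le b\le0$ put $V_b(x)=V(x_1,x_2-b)$ and $H(b)=\|FV_b\|_{L^2}^2$. Estimates for these objects are understood to be uniform in $s_0$, $b$ and the sign of $\omega_0$.

\begin{proposition}\label{criterion}
Suppose that there is $n_0$ such that $|H^{(N)}(b)|\le C_N\delta^{-N-n_0}$ for all $N$. Then $A$ is flat at the midpoint.
\end{proposition}

\begin{proof}
Let $TV(s,\omega)=\int e^{\I\omega R(s,x)}A(s,x,\omega)V(x)\,\D x$, so that $H(b)=2\pi\|TV_b\|^2_{L^2}$.

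First let $b\le-3\delta^2$. On the support of $V_b$ we have $x_1\sim\delta$ and $-x_2\sim x_2-b\sim\delta^2$. The phase of $TV_b$ is
\[
\Phi=\omega R(s,x)-\omega_0R(s_0,x_1,x_2-b).
\]
Put $X_1=x_1/\delta$, $X_2=x_2/\delta^2$ and $\Omega=|\omega|+|\omega_0|$, and recall that $\PD_{x_j}R=2x_j\rho_{u_j}$. If $\omega\omega_0\ge0$, the two terms of $\PD_{X_2}\Phi$ have the same sign, and $|\PD_{X_2}\Phi|\sim\Omega\delta^4$. If $\omega\omega_0<0$, then likewise $|\PD_{X_1}\Phi|\sim\Omega\delta^2$. In both cases the higher derivatives in the same variable obey the same upper bound. Each integration by parts thus gains at least a factor $\Omega\delta^4\ge\Omega^{3/5}$. Hence $H(b)=O(\delta^\infty)$ on $[-4\delta^2,-3\delta^2]$.

By hypothesis, the function $t\mapsto H(\delta^2t)$ on $[-4,0]$ is within $O(\delta^{N-n_0})$ of a polynomial of degree less than $N$. That polynomial is $O(\delta^{N-n_0})$ on $[-4,-3]$, hence also on $[-4,0]$. Since $N$ is arbitrary, $\|TV\|_{L^2}=O(\delta^\infty)$. For $|\omega-\omega_0|\le1$ the gradient of $TV$ is bounded by a fixed power of $1/\delta$. It follows that
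\[
\int\phi(x_1/\delta)\phi(x_2/\delta^2)|A(s_0,x,\omega_0)|^2\,\D x=TV(s_0,\omega_0)=O(\delta^\infty).
\]

Let $P$ be the Taylor polynomial of $A(s_0,\cdot,\omega_0)$ at $0$ of degree $N-1$. On the support of $V$ it differs from $A$ by $O(\delta^{N-10m-5})$. So $P(\delta X_1,\delta^2X_2)$ is $O(\delta^{N-10m-5})$ in $L^2(\phi(X_1)\phi(X_2)\D X)$. The same bound then holds for its coefficients $\delta^{\gamma_1+2\gamma_2}\PD_x^\gamma A(s_0,0,\omega_0)/\gamma!$. As $N$ is arbitrary, $A$ is flat.
\end{proof}

\section{Analysis of the normal operator $F^*F$}

\subsection{The Fourier transform of the kernel}
For $j\ge1$ let $K_j=K^j-K^{j-1}$ and $\tau=2^j$.

\begin{proposition}\label{dyadic}
For each $\psi\in C_0^\infty(X\times X)$ there is a bounded sequence $G_j$ in $\Sc(\Rb^6)$ such that
\[
\wh{\psi K_j}(\zeta)=\tau^{2m}G_j\big(\zeta/\tau,\,q(\zeta)/\tau\big)+r_j(\zeta),
\]
where $r_j=O(\tau^{-\infty})$ in $\Sc(\Rb^4)$. If $A$ is flat at the midpoint, or if $\psi$ vanishes near the origin, then for all $\gamma,N,N'$
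\begin{equation}\label{flatG}
|\PD^\gamma G_j(\zeta,q)|\le C(|\zeta|+\tau^{-1})^N\jb Z^{-N'} .
\end{equation}
\end{proposition}

\begin{proof}
Substitute $\omega=\tau\omega'$ in the integral for $K_j$, so that $\frac12\le|\omega'|\le2$. Put $u=(x_1^2,x_2^2)$ and $u'=(y_1^2,y_2^2)$. By Lemma \ref{geometry}(b), the phase has no critical point in $(s,\omega')$ when $u\ne u'$. We may therefore insert a cutoff supported in $|u-u'|<\epsilon$, at the cost of the error $r_j$. Next,
\begin{gather*}
R(s,x)-R(s,y)=\kappa_1v_1w_1+\kappa_2v_2w_2,\\
\kappa=\int_0^1\nabla_u\rho\big(s,u'+t(u-u')\big)\,\D t .
\end{gather*}
For small $\epsilon$, Lemma \ref{geometry}(a) gives $\kappa_1,\kappa_2>0$ and $\PD_s(\kappa_1/\kappa_2)<0$ for all $s\in I$. Hence $(s,\omega')\mapsto\theta=-\omega'\kappa$ is a diffeomorphism onto its image, depending smoothly on $z$. The remaining part of $\psi K_j$ equals
\begin{equation}\label{normalform}
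\tau^{2m+2}\int e^{\I\tau(\theta_1v_1w_1+\theta_2v_2w_2)}c_j(z,\theta)\,\D\theta,
\end{equation}
where the $c_j$ are bounded in $C_0^\infty(\Rb^4\times\{\theta_1\theta_2>0\})$.

For $c\in\Sc(\Rb^2)$, scalar variables and $\vartheta\ne0$, we have
\begin{equation}\label{fresnel}
\iint e^{\I(\vartheta vw-v\nu-w\mu)}c\,\D v\,\D w=\frac{2\pi}{|\vartheta|}e^{-\I\nu\mu/\vartheta}\big(e^{-\I D_vD_w/\vartheta}c\big)\Big(\frac\mu\vartheta,\frac\nu\vartheta\Big),
\end{equation}
as one checks on exponentials. We apply this in both pairs of variables and use $\D x\,\D y=\frac14\D v\,\D w$. This gives the required formula with
\begin{equation}\label{G}
G_j(\zeta,q)=\pi^2\int e^{-\I(q_1/\theta_1+q_2/\theta_2)}\,\wt c_j\Big(\frac\mu\theta,\frac\nu\theta,\theta\Big)\frac{\D\theta}{\theta_1\theta_2}.
\end{equation}
Here quotients are taken componentwise, and
\[
\wt c_j=\exp\Big(-\frac\I\tau\sum_{i=1}^2\frac{D_{v_i}D_{w_i}}{\theta_i}\Big)c_j .
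\]
The $\wt c_j$ are bounded in $\Sc$, and their $\theta$-supports lie in a fixed compact subset of $\{\theta_1\theta_2>0\}$. In the variables $1/\theta_1,1/\theta_2$, formula \eqref{G} is a partial Fourier transform. So the $G_j$ are bounded in $\Sc(\Rb^6)$.

Under either additional hypothesis, all derivatives of $c_j$ at $z=0$ are $O(\tau^{-\infty})$. By Taylor's formula, all derivatives of $c_j$ are $O((|z|+\tau^{-1})^N)$. Expanding the exponential in $\wt c_j$ to $N$ terms leaves an error $O(\tau^{-N})$ in $\Sc$. Thus all derivatives of $\wt c_j$ are $O((|z|+\tau^{-1})^N\jb z^{-N'})$. In \eqref{G} we have $|z|\sim|\zeta|$, and integration by parts in $1/\theta_i$ gives \eqref{flatG}.
\end{proof}

\subsection{Flat amplitudes}
The next proposition contains the decomposition of \cite{AFKNQ1}. Its proof does not use that result.

\begin{proposition}\label{flat}
Suppose that $A$ is flat at the midpoint, or that $\psi$ vanishes near the origin. Then $\psi K^J$ converges, and its limit has the decomposition \eqref{four}.
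\end{proposition}

\begin{proof}
We use \eqref{flatG} with $N>2m$ and $N'$ large, and sum separately over $\tau\le\jb Z$ and $\tau>\jb Z$. This shows that $k(Z)=\sum_j\tau^{2m}G_j(Z/\tau)$ converges and that $k$ and its partial sums satisfy
\begin{equation}\label{flatk}
|\PD^\gamma k(Z)|\le C\jb Z^{2m-|\gamma|}\big(\jb\zeta/\jb Z\big)^N\qquad\text{for all }\gamma\text{ and }N\ge0 .
\end{equation}
So $\psi K^J$ converges, and the limit has Fourier transform $k(\zeta,q(\zeta))$ modulo $\Sc$.

The four cones on which one of $|\nu_1|,|\nu_2|,|\mu_2|,|\mu_1|$ exceeds $|\zeta|/3$ cover $\Rb^4\setminus0$. By \eqref{table}, the graphs that meet them are, respectively,
\begin{equation}\label{pairs}
(\Delta,C_1),\quad(\Delta,C_2),\quad(C_1,C_3),\quad(C_2,C_3).
\end{equation}
Take classical symbols $\varphi_1(\zeta),\dots,\varphi_4(\zeta)$ of order zero, supported in these cones and in $|\zeta|\ge1$, with sum $1$ for large $|\zeta|$. By symmetry, it suffices to show that $u\in I^{2m,0}(\Delta,C_1)$ when $\wh u=\varphi_1(\zeta)k(\zeta,q(\zeta))$.

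Consider the operator
\[
Uu(v,w_1,r)=\iint e^{\I(v\cdot\nu+w_1\mu_1)}|\nu_1|^{1/2}\,\wh u(\nu,\mu_1,\nu_1r)\,\D\nu\,\D\mu_1 .
\]
Microlocally on $\nu_1\ne0$ it is an elliptic FIO of order zero. Let $\beta$ be the variable dual to $r$. The canonical transformation of $U$ replaces $v_1$ by $v_1+w_2\mu_2/\nu_1$ and $(w_2,\mu_2)$ by $(r,\beta)=(\mu_2/\nu_1,-\nu_1w_2)$, and it fixes the other coordinates. It maps $\Delta$ to $N^*\{v_1=v_2=r=0\}$ and $C_1$ to $N^*\{v_1=0\}$. This is the model of Definition \ref{Ipl} with $n=1$.

Put
\[
\wt k(\nu;\mu_1,r,t)=\varphi_1(\nu,\mu_1,\nu_1r)\,k(\nu,\mu_1,\nu_1r;\ \nu_1\mu_1,\nu_1t).
\]
On its support $|r|\le3$, $\jb\zeta\sim|\nu_1|$ and $\jb Z\sim|\nu_1|\jb{(\mu_1,t)}$. So \eqref{flatk} gives
\[
|\PD_\nu^\gamma\PD_{\mu_1,r,t}^{\gamma'}\wt k|\le C|\nu_1|^{2m-|\gamma|}\jb{(\mu_1,t)}^{-N}.
\]
We have $Uu=\iint e^{\I(v\cdot\nu+r\beta)}b\,\D\nu\,\D\beta$, where
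\[
b(w_1;\nu,\beta)=\frac{|\nu_1|^{1/2}}{2\pi}\iint e^{\I(w_1\mu_1-r\beta)}\,\wt k(\nu;\mu_1,r,\nu_2r)\,\D\mu_1\D r .
\]
The integrand decays rapidly in $\mu_1$ and in $\jb{\nu_2}r$, so the integration contributes $\jb{\nu_2}^{-1}$. A derivative in $\nu_2$ or $\beta$ produces a factor $r$ or $|\nu_1|^{-1}$, and so gains $\jb{\nu_2}^{-1}$. An integration by parts in $r$ produces a factor $\jb{\nu_2}/|\beta|$. Therefore
\[
|\PD_{w_1}^{i}\PD_{\nu_1}^{i'}\PD_{\nu_2,\beta}^\gamma b|\le C|\nu_1|^{2m+1/2-i'}\jb{\nu_2}^{-1-|\gamma|}\big(1+|\beta|/\jb{\nu_2}\big)^{-N}.
\]
Since $\jb{\nu_2}\le C|\nu_1|$ on the support, the last factor allows us to replace $|\nu_1|$ by $\jb{(\nu,\beta)}$ and $\jb{\nu_2}$ by $\jb{(\nu_2,\beta)}$. This is the estimate of Definition \ref{Ipl} with $p=2m$ and $l=0$.
\end{proof}

\subsection{Arbitrary amplitudes}
Let $\Kc^d$ be the space of distributions with Fourier transform $k(\zeta,q(\zeta))$ for some $k\in S^d(\Rb^6)$. It contains $\Sc(\Rb^4)$, since $r(\zeta)e^{-|q-q(\zeta)|^2}\in\Sc(\Rb^6)$ when $r\in\Sc(\Rb^4)$.

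\begin{proposition}\label{module}
If $\sigma<-1-\max(d,2d+1)$, then $\Kc^d\subset J^\sigma(\Delta,C_1,C_2,C_3,C_*)$.
\end{proposition}

\begin{proof}
For $2\le\lambda\le\tau\le C\lambda^2$, the set where $|\zeta|\sim\lambda$ and $|q(\zeta)|\le\tau$ has measure $O(\tau^2\log^2\lambda)$. Summing over dyadic $\tau$ gives
\[
\int_{|\zeta|\sim\lambda}M^{2d}\,\D\zeta\le C(\log\lambda)^3\max(\lambda^{2d+2},\lambda^{4d+4}).
\]
Thus $\Kc^d\subset H^\sigma$.

Let $z_i$ be any of the four coordinates and $D_i$ the corresponding derivative. On the symbol $k$, the operators $D_i$ and $D_{v_j}D_{w_j}$ act as multiplication by $\zeta_i$ and $q_j$. Multiplication by $v_j$ acts as $\I(\PD_{\nu_j}+\mu_j\PD_{q_j})$, and multiplication by $w_j$ as $\I(\PD_{\mu_j}+\nu_j\PD_{q_j})$. We now use $\nu_j\mu_j=q_j$ and omit the index $j$. Then $D_vv$ acts as $\I(\nu\PD_\nu+q\PD_q)$, $D_ww$ acts as $\I(\mu\PD_\mu+q\PD_q)$, and $vw$ acts as
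\[
-\big(\PD_\nu\PD_\mu+\PD_q+\nu\PD_\nu\PD_q+\mu\PD_\mu\PD_q+q\PD_q^2\big),
\]
which lowers the order of $k$ by one. Hence the operators
\begin{equation}\label{gen1}
D_iv_jw_j,\qquad D_{v_j}v_j,\qquad D_{w_j}w_j
\end{equation}
preserve $\Kc^d$. Moreover $z_iD_{v_j}D_{w_j}\Kc^d\subset z_i\Kc^{d+1}\subset\Kc^d+\sum_lD_l\Kc^d$.

Let $\mathcal N\subset H^\sigma_{\rm loc}$ be spanned by $C^\infty$ and by the distributions $Bu$, where $u\in\Kc^d$ and $B$ is a properly supported pseudodifferential operator of order zero. Let $B_{-1}$ be classical, properly supported and elliptic of order $-1$. We have shown that the operators \eqref{gen1} and $B_{-1}z_iD_{v_j}D_{w_j}$ map $\Kc^d$ into $\mathcal N$.

Now let $P$ be of first order, with principal symbol vanishing on the five Lagrangians. By Lemma \ref{ideal}, $P$ is a combination of these operators with left coefficients of order zero, plus an operator of order zero. So $P\Kc^d\subset\mathcal N$. Since $PB=BP+[P,B]$, we obtain $P\mathcal N\subset\mathcal N$, and the proposition follows.
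\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $\psi=1$ near the origin. Let $\Pi_rG$ denote the sum of the terms of degree at most $r$ in the Taylor series of $G$ at $0$. Define $E_J\in\Ec_m$ by
\[
\wh E_J(\zeta)=\sum_{j=1}^J\tau^{2m}(\Pi_{2m}G_j)\big(\zeta/\tau,q(\zeta)/\tau\big).
\]
By Proposition \ref{dyadic} and Lemma \ref{sums}, $\psi K^J-E_J$ converges in $\Sc'$ to an element of $\Kc^d$. Its symbol is
\begin{equation}\label{k}
k(Z)=\sum_{j\ge1}\tau^{2m}(G_j-\Pi_{2m}G_j)(Z/\tau)\quad\text{modulo }\Sc(\Rb^6).
\end{equation}
By Proposition \ref{flat}, $(1-\psi)K^J$ converges too, so a kernel exists. Two kernels differ by a limit of elements of $\Ec_m$, hence by an element of $\Ec_m$. Such a difference changes $k$ by a polynomial of degree at most $2m$, and (a) follows. The kernels $K^J$ are Hermitian and $\Ec_m$ is stable under adjoints, so the Hermitian part of a kernel is again a kernel.

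Taking $d$ close to $2m$ in Proposition \ref{module}, we find that $K\in J^\sigma(\Delta,C_1,C_2,C_3,C_*)$. Let $B_1,\dots,B_4$ be properly supported versions of the operators $\varphi_i(D)$ in the proof of Proposition \ref{flat}. They preserve this class, and $K=\sum B_iK$ modulo $C^\infty$. Near the microsupport of $B_i$ only $C_*$ and the $i$th pair in \eqref{pairs} are present. A symbol vanishing on these three Lagrangians therefore agrees there with one vanishing on all five. This proves (b).

The first assertion of (c) is contained in Proposition \ref{flat}. The points of $C_*$ off the four graphs are those with $q(\zeta)\ne0$. In a conic neighborhood of such a point $M\sim\jb\zeta^2$, and $k(\zeta,q(\zeta))$ is a symbol of order $2d$ in four variables. Hence $K\in I^{2d+1}(C_*)$ there.

For the last assertion we may assume by symmetry that $C=\Delta$, so that $\mu=0$ and $\nu_1\nu_2\ne0$ at the given point. On a cone $|\nu_1|,|\nu_2|\ge c|\zeta|$ we have $M\sim\jb\zeta\jb\mu$. The derivatives in $\nu_j$ and $\mu_j$ act on $k$ as $\PD_{\nu_j}+\mu_j\PD_{q_j}$ and $\PD_{\mu_j}+\nu_j\PD_{q_j}$. By induction, on this cone
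\[
|\PD_\nu^\gamma\PD_\mu^{\gamma'}\wh{\psi K}|\le C\jb\zeta^{d-|\gamma|}\jb\mu^{d-|\gamma'|}.
\]
This is Definition \ref{Ipl} with $z'=v$, $z''=w$, $p=d$ and $l=d+1$.
\end{proof}

\begin{remark}\label{nolog}
Suppose that $2m$ is a positive odd integer and that $A$ is even in $\omega$ modulo $S^{m-1/2}$, as is the case for the radar amplitude. Then $\wt c_j$ is even in $\theta$ up to $O(\tau^{-1})$. By \eqref{G}, $G_j$ is even up to $O(\tau^{-1})$, so its Taylor coefficients of degree $2m$ are $O(\tau^{-1})$. Lemma \ref{sums} then allows $d=2m$.
\end{remark}

\subsection{Flatness is necessary}
We use the first order operators
\[
P_1=\jb D^{-1}D_{v_2}D_{w_2},\qquad P_2=w_1D_{w_2},\qquad P_3=w_1D_{v_2}.
\]

\begin{lemma}\label{three}
Let $K$ be an extension of $K^\circ$, and let $\psi=1$ near the origin. Suppose that $\psi K=u_1+u_2+u_3$ with $u_i$ compactly supported, and that for some $\sigma$ we have $P_i^Nu_i\in H^\sigma$ for $i=1,2,3$ and all $N$. Then $A$ is flat at the midpoint.
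\end{lemma}

\begin{proof}
We verify the hypothesis of Proposition \ref{criterion}. Let $\Psi(x,y)=\overline{V_b(x)}V_b(y)$. On its support $2\delta\le w_1\le4\delta$. In particular the support avoids the origin, so $H(b)=\langle\psi K,\Psi\rangle$ for small $\delta$. Since $\PD_b\Psi=-2\PD_{w_2}\Psi$, it suffices to prove that
\begin{equation}\label{goal}
|\langle D_{w_2}^Nu_i,\Psi\rangle|\le C_N\delta^{-N-n_0},\qquad i=1,2,3 .
\end{equation}

Put $\Psi_n=(\delta/w_1)^n\Psi$. Then $\|\Psi_n\|_{H^{-\sigma}}\le C_n\delta^{-n_0}$, with $n_0$ independent of $n$. We claim that, for suitable $c,C>0$, we have $\wh\Psi_n=O(\delta^\infty\jb\zeta^{-\infty})$ outside the symmetric set
\[
\mathcal R=\{|\zeta|\le C\delta^{-9},\ |\nu_2|\ge c\delta^{-8}\}.
\]
Indeed, the phase in \eqref{packet} has gradient $O(\delta^{-9})$, and its $x_2$-derivative has constant sign and size comparable to $\delta^{-8}$. If $|\zeta|>C\delta^{-9}$, we integrate by parts in the variable dual to the largest of $\xi_1,\xi_2,\eta_1,\eta_2$. Each step gains at least $\delta^2|\zeta|\ge|\zeta|^{1/2}$. At the other points outside $\mathcal R$ we have $|\xi_2+\eta_2|<2c\delta^{-8}$. Then the derivative of the total phase in $x_2$ or in $y_2$ has size at least a constant times $\delta^{-8}$, and each integration by parts gains $\delta^{-6}$. This proves the claim.

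We compute the pairings by Parseval's formula, in which the complement of $\mathcal R$ contributes $O(\delta^\infty)$. On $\mathcal R$ we have $|\mu_2|\le C\delta^{-1}|\nu_2\mu_2|/\jb\zeta$, and this gives \eqref{goal} for $i=1$. For $i=2$ it follows from
\[
\langle D_{w_2}^Nu_2,\Psi\rangle=\delta^{-N}\langle P_2^Nu_2,\Psi_N\rangle .
\]
Finally,
\[
\langle D_{w_2}^Nu_3,\Psi\rangle=\delta^{-2N}\langle D_{w_2}^Nw_1^{2N}u_3,\Psi_{2N}\rangle,
\]
and $|\mu_2|\le C\delta^7\nu_2^2$ on $\mathcal R$. Since $P_3^{2N}u_3\in H^\sigma$, this pairing is $O(\delta^{5N-n_0})$.
\end{proof}

A wavefront condition gives decay only on closed cones that avoid $\{q(\zeta)=0\}$. Formula \eqref{formula} turns this into an estimate that is uniform up to that set.

\begin{lemma}\label{extrapolate}
Let $u\in\Kc^{n}$ with $n\ge0$, and suppose that $\wh u$ decays rapidly on every cone $|q(\zeta)|\ge c|\zeta|^2$, $c>0$. Then for all $N\ge0$
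\[
\big(|q(\zeta)|/\jb\zeta\big)^N|\wh u(\zeta)|\le C_N\jb\zeta^{2n}.
\]
\end{lemma}

\begin{proof}
Fix $\zeta$ and put $q=q(\zeta)$. We may assume that $|q|\ge1$ and $N\ge n$. Let $P$ be the Taylor polynomial of $k(\cdot,q)$ at $0$ of degree $N-1$. Then
\begin{equation}\label{taylor}
|k(\zeta',q)-P(\zeta')|\le C|\zeta'|^N|q|^{n-N}\qquad\text{for all }\zeta'\in\Rb^4 .
\end{equation}
Let $t\in(0,\infty)^2$ act on $\Rb^4$ by $(\nu_j,\mu_j)\mapsto(t_j\nu_j,\mu_j/t_j)$. This action preserves $q(\cdot)$. Since $|\nu_j\mu_j|\le|q|\le|\zeta|^2$, we can write $\zeta=t^*\cdot\zeta^0$, where all coordinates of $\zeta^0$ have size at most $|q|^{1/2}$ and $(t_j^*)^{\pm1}\le|\zeta|/|q|^{1/2}$. Now
\[
P(t\cdot\zeta^0)=\sum_{|i_1|+|i_2|<N}c_{i}\,t_1^{i_1}t_2^{i_2}
\]
is a Laurent polynomial in $t$. For $t\in[1,2]^2$ we have $|t\cdot\zeta^0|\sim|q|^{1/2}$, so $t\cdot\zeta^0$ lies in a fixed cone on which $\wh u$ decays rapidly. By \eqref{taylor}, $P(t\cdot\zeta^0)=O(|q|^{n-N/2})$ on $[1,2]^2$. Hence $c_i=O(|q|^{n-N/2})$, with constants independent of $\zeta$. Evaluating at $t^*$ and using \eqref{taylor} again gives $|\wh u(\zeta)|\le C|\zeta|^N|q|^{n-N}$, as required.
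\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
By Proposition \ref{flat} and a partition of unity, (a) implies (b). Clearly (b) implies (c) and (d).

Assume (c). The extension $K$ differs from a kernel of $F^*F$ by a distribution supported at the origin, whose Fourier transform is a polynomial. So $\psi K\in\Kc^n$ for some $n\ge0$. Since $q(\zeta)=0$ on the four graphs, Lemma \ref{extrapolate} applies to $\psi K$. Lemma \ref{three}, with $u_1=\psi K$ and $u_2=u_3=0$, now gives (a).

Assume (d). By \eqref{table}, the symbol of $P_1$ vanishes on the four graphs, that of $P_2$ on $\Delta\cup C_*$, and that of $P_3$ on $C_1\cup C_2\cup C_3\cup C_*$. Every pair of our Lagrangians is contained in one of these three sets. We group the summands accordingly. Proposition \ref{iterated} and Lemma \ref{three} then give (a).
\end{proof}

\subsection{The strength of the new artifact}

\begin{proof}[Proof of Theorem \ref{strength}]
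Take $\psi(x,y)=\psi_0(x)\psi_0(y)$ with $\psi_0$ real and equal to $1$ near $0$. We first find the leading term of $k(0,q)$.

At $z=0$, Lemma \ref{geometry}(c) shows that the substitution leading to \eqref{normalform} is $\tau\theta=-\omega(h^2/L^3,1/L)$. Put
\[
\ell_s(q)=L^3q_1/h^2+Lq_2,\qquad W_\pm=2\pi^3L^4h^{-2}|A_\pm|^2,\qquad W=W_++W_- ,
\]
and $\chi_j(\omega)=\chi(2^{-j}\omega)-\chi(2^{1-j}\omega)$. Undoing the substitution in \eqref{G} and using $\wt c_j=c_j+O(\tau^{-1})$, we get
\begin{align*}
\tau^{2m}G_j(0,q/\tau)={}&\sum_\pm\int_I\int_0^\infty W_\pm(s)e^{\pm\I\ell_s(q)/\omega}\chi_j(\omega)\,\omega^{2m-1}\,\D\omega\,\D s\\
&+\tau^{2m-1}G_j'(q/\tau),
\end{align*}
with $G_j'$ bounded in $\Sc(\Rb^2)$. We insert this in \eqref{k}. To the $G_j'$ we apply Lemma \ref{sums} with $r=2m-1$; the additional Taylor terms, of degree in $(2m-1,2m]$, form a convergent series. Taking real parts gives
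\begin{equation}\label{rek}
\operatorname{Re}k(0,q)=\int_IW(s)\,\Theta(\ell_s(q))\,\D s+Q(q)+O(|q|^{2m-1/2})
\end{equation}
as $|q|\to\infty$. Here $Q$ is a real polynomial of degree at most $2m$, and for $\ell\ne0$
\[
\Theta(\ell)=|\ell|^{2m}\int_0^\infty\big(1-\chi(\ell/t)\big)\big(\cos t-\Pi_{2m}\cos t\big)\,t^{-2m-1}\,\D t .
\]

Suppose first that $m$ is not an integer. The last integral is then bounded in $\ell$, and it tends to a constant $c_m\ne0$ as $|\ell|\to\infty$. Indeed, for $m>0$ the limiting integral converges absolutely, and $\cos t-\Pi_{2m}\cos t$ has constant sign. For $-\frac12<m<0$ an integration by parts shows convergence, and $c_m=\Gamma(-2m)\cos\pi m>0$. For $q\ne0$ the function $s\mapsto\ell_s(q)$ has at most one zero, which is simple. As $2m>-1$, dominated convergence gives
\begin{equation}\label{limit}
\lambda^{-2m}\int_IW\,\Theta(\ell_s(\lambda q))\,\D s\longrightarrow c_m\int_IW\,|\ell_s(q)|^{2m}\,\D s\ne0
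\end{equation}
as $\lambda\to\infty$. If $m$ is an integer, the integral in $\Theta$ is $c_m\log(2+|\ell|)+O(1)$ with $c_m=(-1)^{m+1}/(2m)!$. Then \eqref{limit} holds after its left side is divided by $\log\lambda$.

For $q(\zeta)\ne0$, the mean value theorem gives
\[
\wh{\psi K}(\lambda\zeta)=k(0,\lambda^2q(\zeta))+O(\lambda^{2d-1}),
\]
and $2d-1<4m$. The polynomial $Q$ is of lower order than the first term of \eqref{rek} unless $2m$ is odd. In that case $\lambda^{-4m}\operatorname{Re}\wh{\psi K}(\lambda\zeta)$ tends to the limit in \eqref{limit}, which is even in $q$, plus the part of $Q$ of degree $2m$, which is odd. Since $K$ is Hermitian, $\operatorname{Re}\wh{\psi K}$ is invariant under $\xi\leftrightarrow\eta$, and this exchange reverses $q$. So the odd part vanishes. In all cases, therefore,
\begin{equation}\label{lower}
\liminf_{\lambda\to\infty}\lambda^{-2m}|k(0,\lambda q)|>0,\qquad
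\liminf_{\lambda\to\infty}\lambda^{-4m}|\wh{\psi K}(\lambda\zeta)|>0
\end{equation}
for $q\ne0$ and $q(\zeta)\ne0$, respectively.

In a direction with $q(\zeta)\ne0$, the wavefront set of $K$ lies over the origin. So \eqref{lower} proves the first assertion of (a). Such directions are dense, and hence $C_*\subset WF(K)'$. Integration in polar coordinates shows that $\psi K\notin H^{-4m-2}$.

For (b), let $N_\psi$ be the operator with kernel $\psi K$, so that
\[
\wh{N_\psi V}(\xi)=(2\pi)^{-2}\int\wh{\psi K}(\xi,\eta)\wh V(\eta)\,\D\eta .
\]
We must decide when all the $N_\psi$ are bounded from $H^r$ to $H^{-r'}$.

\emph{Necessity.} Take $\wh V\in C_0^\infty$ with $V(0)=1$. Then
\[
\wh{N_\psi V}(\xi)=k\big(0,(\xi_1^2/4,\xi_2^2/4)\big)+O(|\xi|^{2d-1}),
\]
and $N_\psi V\notin H^{-4m-1}$ by \eqref{lower}. So $r'>4m+1$, and $r>4m+1$ follows by taking adjoints. For $m\ge0$ these inequalities imply the third. For $m<0$, we test $N_\psi$ on functions with Fourier transforms $\phi_1(\eta/\lambda)$ and $\phi_2(\xi/\lambda)$. Here the $\phi_i\ge0$ are bumps supported away from $0$, with $q\ne0$ on the product of their supports. By \eqref{limit} and dominated convergence, the pairing has size at least $c\lambda^{4m+4}$. The product of the norms in $H^r$ and $H^{r'}$ is $O(\lambda^{r+r'+2})$. Hence $r+r'\ge4m+2$.

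\emph{Sufficiency.} We can choose $d$ so that $r,r'>2d+1$ and $r+r'\ge2d+2$. Consider the dyadic block $\jb\xi\sim\lambda$, $\jb\eta\sim\lambda'$ of the majorant $M^d$, with $\lambda'\le\lambda$. We claim that its norm on $L^2$ is $O(\lambda^{2d+1}\lambda')$.

If $\lambda'\ll\lambda$, then $M\sim\lambda^2$, and the Hilbert--Schmidt norm gives the claim. Let $\lambda'\sim\lambda\gg1$. For fixed $\xi$, the set of $\eta$ with $|q|\le\tau$ has measure $O((\tau/\lambda)\tau^{1/2})$. The first factor comes from the index $j$ with $|\xi_j|\sim\lambda$, and the second from the other index. The same holds with $\xi$ and $\eta$ exchanged. By Schur's test the norm is at most a constant times the dyadic sum
\[
\sum_{\lambda\le\tau\le C\lambda^2}\tau^{d+3/2}\lambda^{-1}=O(\lambda^{2d+2}),
\]
which proves the claim.

With the Sobolev weights, the block has norm $O\big((\lambda'/\lambda)^{r'-2d-1}\big)$. The blocks with $\lambda\le\lambda'$ satisfy the symmetric bound. A discrete Schur test completes the proof.
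\end{proof}

\begin{remark}
For the radar amplitude, the true image and the three mirror artifacts have order $3$, while the artifact on $C_*$ has order exactly $7$. Unlike the mirror artifacts, it needs no singularity in the scene. In the proof above, a smooth scene has an image that is not in $H^{-7}$ near the midpoint.
\end{remark}

\subsection{Antennas with different speeds}\label{speedsproof}

\begin{proof}[Proof of Theorem \ref{speedthm}]
The function $R(s,\cdot)$ is strictly convex, with its minimum at $x^*(s)$. By \eqref{A}, the amplitude $A$ of $g_0F$ is therefore supported, modulo $S^{-\infty}$, in $|x-x^*(s)|\le\epsilon$, where $\epsilon$ is as small as we wish.

Write $R=\rho(s,u)$, now with $u=(x_1,x_2^2)$. At $x^*(s)$ we have $\rho_{u_1}=0$ and $\rho_{u_2}>0$. Differentiating the first identity along $x^*(s)$ gives
\[
\PD_s\rho_{u_1}=-\tfrac{1+\alpha}2\,\PD_{x_1}^2R\ne0 .
\]
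Define $\kappa$ as in the proof of Proposition \ref{dyadic}. For fixed $(x,y)$, the $s\in I$ for which $x$ and $y$ lie within $2\epsilon$ of $x^*(s)$ form an interval. On it $\kappa_2>0$ and $\PD_s(\kappa_1/\kappa_2)\ne0$. The substitution $\theta=-\omega'\kappa$ therefore gives, up to an error $O(\tau^{-\infty})$ in $C^\infty$,
\[
K_j=\tau^{2m+2}\int e^{\I\tau(\theta_1v_1+\theta_2v_2w_2)}c_j(z,\theta)\,\D\theta,
\]
with $c_j$ bounded in $C_0^\infty(\Rb^4\times\{\theta_2\ne0\})$.

We take the Fourier transform in $(v_1,v_2,w_2)$. We apply \eqref{fresnel} to the pair $(v_1,\theta_1)$ with $\vartheta=\tau$ and $\mu=0$, and to the pair $(v_2,w_2)$ with $\vartheta=\tau\theta_2$. As in \eqref{G}, the result is $\tau^{2m}G_j(w_1;(\nu,\mu_2,\nu_2\mu_2)/\tau)$, with $G_j$ bounded in $\Sc(\Rb^5)$ and supported in a fixed interval in $w_1$. We apply Lemma \ref{sums} with the parameter $w_1$. The subtracted terms are supported on $\{v=0,\ w_2=0\}$, and the limit is, modulo $C^\infty$,
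\[
K=\int e^{\I(v\cdot\nu+w_2\mu_2)}k(w_1;\nu,\mu_2,\nu_2\mu_2)\,\D\nu\,\D\mu_2,\qquad k\in S^d(\Rb\times\Rb^4).
\]

Where $\nu_2\mu_2\ne0$, the amplitude is a symbol of order $2d$ in three variables. So $K\in I^{2d+1/2}(C_\sharp)$ there. The set where $|(\nu,\mu_2)|\sim\lambda$ and $|\nu_2\mu_2|\le\tau$ has measure $O(\lambda\tau\log\lambda)$ for $2\le\lambda\le\tau\le C\lambda^2$. Hence all distributions of the displayed form lie in $H^\sigma_{\rm loc}$ for $\sigma<-1-\max(d,2d+\frac12)$. By the computation in Proposition \ref{module}, this form is preserved by
\[
D_iv_1,\quad D_{w_1},\quad D_iv_2w_2,\quad D_{v_2}v_2,\quad D_{w_2}w_2 .
\]
Lemma \ref{ideal} and the commutator argument of Proposition \ref{module} now give $K\in J^\sigma(\Delta,C_1,C_\sharp)$.
\end{proof}

\appendix

\section{}
Here we determine the functions that vanish on our unions of Lagrangians.

\begin{lemma}\label{ideal}
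Let $p(z,\zeta)$ be smooth and homogeneous in $\zeta\ne0$. If $p$ vanishes on $\Delta\cup C_1\cup C_2\cup C_3\cup C_*$, it is a combination, with smooth homogeneous coefficients, of
\[
v_jw_j,\quad v_j\nu_j,\quad w_j\mu_j,\quad z_i\nu_j\mu_j\qquad(j=1,2;\ i=1,\dots,4).
\]
If $p$ vanishes on $\Delta\cup C_1\cup C_\sharp$, it is such a combination of $v_1$, $\mu_1$, $v_2w_2$, $v_2\nu_2$ and $w_2\mu_2$.
\end{lemma}

\begin{proof}
Multiply $p$ by a cutoff in $|\zeta|$ that equals $1$ at $|\zeta|=1$ and vanishes near $0$. This gives a smooth function on $\Rb^8$ that vanishes on a union of coordinate subspaces. Let $e_i$ be the operation of setting the $i$th coordinate equal to zero. Then
\[
p=\sum_{S\subset\{1,\dots,8\}}p_S,\qquad p_S=\prod_{i\in S}(1-e_i)\prod_{i\notin S}e_i\,p .
\]
By Taylor's formula, $p_S$ is a smooth multiple of the product of the coordinates in $S$. If the coordinate subspace $\Rb^S$ lies in one of our subspaces, then $p_S=0$. Otherwise that product vanishes on all of them. It remains to list such monomials, restrict to $|\zeta|=1$, and extend by homogeneity.

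By \eqref{table}, a monomial vanishes on the four graphs exactly when, for some $j$, it contains one of $v_j,\mu_j$ and one of $w_j,\nu_j$. It vanishes on $C_*$ exactly when it contains some $z_i$. This gives the first list. For the second, note that $C_\sharp=\{v_1=\mu_1=v_2=w_2=0\}$. A monomial without $v_1$ and $\mu_1$ must then contain a variable from each of $\{v_2,\mu_2\}$, $\{w_2,\nu_2\}$ and $\{v_2,w_2\}$.
\end{proof}

\section{}
Here we sum the dyadic pieces. Recall that $\Pi_r$ keeps the Taylor terms of degree at most $r$, so that $\Pi_r=0$ for $r<0$.

\begin{lemma}\label{sums}
Let $G_j$ be bounded in $\Sc(\Rb^n)$ and let $r\in\Rb$. The series
\[
\sum_{j\ge1}2^{jr}(G_j-\Pi_rG_j)(2^{-j}Z)
\]
converges in $C^\infty(\Rb^n)$, and its partial sums are bounded in $S^{r+\epsilon}(\Rb^n)$ for every $\epsilon>0$. They are bounded in $S^r(\Rb^n)$ if $r\notin\{0,1,2,\dots\}$, or if the Taylor coefficients of $G_j$ of degree $r$ are $O(2^{-j})$.
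\end{lemma}

\begin{proof}
Apply $\PD^\gamma$ and write $\tau=2^j$. Let $N$ be the least integer with $N>r$ and $N\ge|\gamma|$. By Taylor's formula, the terms with $\tau\ge\jb Z$ are $O(\tau^{r-N}\jb Z^{N-|\gamma|})$. Their sum converges and is $O(\jb Z^{r-|\gamma|})$.

For $\tau<\jb Z$ we estimate $G_j$ and $\Pi_rG_j$ separately. By rapid decay, the $G_j$ contribute $O(\jb Z^{r-|\gamma|})$. The Taylor terms of degree $i$, where $|\gamma|\le i\le r$, contribute at most
\[
C\jb Z^{i-|\gamma|}\sum_{\tau<\jb Z}\tau^{r-i}.
\]
This is $O(\jb Z^{r-|\gamma|})$ if $i<r$. If $i=r$ there is an additional factor $\log\jb Z$, which is absent when the coefficients are $O(\tau^{-1})$.
\end{proof}

\end{document}
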